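\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{cite}

\newcommand{\skel}[1]{^{(#1)}}
\newcommand{\dom}{\mathop{\boldsymbol d}}
\newcommand{\ran}{\mathop{\boldsymbol r}}
\renewcommand{\to}{\longrightarrow}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\inv}{^{-1}}
\newcommand{\p}{\varphi}
\newcommand{\til}[1]{\ensuremath{\widetilde {#1}}}
\newcommand{\G}{\mathscr G}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
{\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}}

\numberwithin{equation}{section}

\title[Twists and the semigroupoid of bisections]{Twists, Lausch cohomology and the semigroupoid of bisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steinberg proved that the discrete twists over an ample groupoid, under Baer sum, form a group isomorphic to a second Lausch cohomology group of its inverse semigroup of compact open bisections. His proof goes through an equivalence between ample groupoids and Boolean inverse semigroups. We give a short direct proof, in which the twist is glued together from the cocycle and the consistency of the gluing follows from the associative law.

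We also give a short proof of his theorem that the twisted Steinberg algebra is the inverse semigroup crossed product defined by the same cocycle. This proof does not require the groupoid to be Hausdorff.
\end{abstract}

\maketitle

\section{Introduction}
Twists over \'etale groupoids are the geometric data underlying Cartan pairs of $C^*$-algebras, by work of Kumjian~\cite{Kumjian} and Renault~\cite{Renault}. In ring theory, the same role is played by discrete twists over ample groupoids and their twisted Steinberg algebras~\cite{twists,reconstruction}.

In~\cite{Steinberg}, Steinberg described both of these objects by means of the inverse semigroup $\Gamma_c(\G)$ of compact open bisections of the ample groupoid $\G$. He showed that the twists over $\G$ by a discrete abelian group $A$ are classified by the Lausch cohomology group $H^2(\Gamma_c(\G),\til A)$, with Baer sum corresponding to the product of classes~\cite[Theorems~3.19 and~3.20]{Steinberg}. For Hausdorff $\G$, he further showed that the twisted Steinberg algebra is a crossed product defined by the classifying cocycle~\cite[Theorem~4.14]{Steinberg}.

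His proof of the classification has several layers. The duality of Exel~\cite{Exel} and Lawson and Lenz~\cite{LawsonLenz} is made into an equivalence of categories, and both functors are shown to preserve extensions. Centrality is then translated into a condition on modules, the relevant semigroup extensions are shown to be Boolean, and Lausch's classification of extensions~\cite{Lausch} is applied. The crossed product theorem relies on a list of eleven identities for normalized cocycles and on a normal form, which is available because $\G$ is Hausdorff. We know of no other proofs of these theorems. The recent study of general extensions by Brownlowe, Clark, Pardo and Sims~\cite{BCPS} also works through Steinberg's equivalence.

The purpose of this paper is to prove both theorems directly from the definitions. The disjoint union $P$ of all compact open bisections is a semigroupoid mapping onto $\G$, and a Lausch cocycle is nothing but a locally constant $2$-cocycle on $P$. Such a cocycle gives an associative product on $A\times P$, and the twist should be obtained by identifying elements $s,t$ over the same arrow of $\G$ up to a suitable scalar. There are two candidates for the scalar, given by equations $us=a(ut)$ and $sv=b(tv)$. Computing $usv$ in two ways shows that $a=b$. This one observation shows that the scalar is independent of all choices and is compatible with multiplication on both sides. It takes the place of the duality theory and of Lausch's theorem. For the crossed product, an induction on the number of summands replaces the normal form. No identities for normalized cocycles need to be prepared, and the Hausdorff hypothesis is not needed.

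Several ingredients have precedents. Gluing an extension from local trivializations is the method of the \v Cech-theoretic classifications of Moerdijk~\cite[Section~8]{Moerdijk} and Tu~\cite[Proposition~5.6]{Tu}. Buss and Exel~\cite{BussExel} build twists by the circle group from twisted actions of inverse semigroups. Cordeiro~\cite{Cordeiro} treats groupoids of germs as quotients of semigroupoids. The identification we make on $A\times P$ is an analogue of the minimum group congruence on an inverse semigroup, which also has a left and a right description~\cite{Lawson}. The untwisted crossed product theorem is due to Beuter and Gon\c calves~\cite{BeuterGoncalves} in the Hausdorff case and to Demeneghi~\cite{Demeneghi} in general. Lemma~\ref{l:glue} below is a locally constant version of a familiar partition of unity argument, cf.~\cite{BussExelFell,Cordeiro}. The two maps that we prove to be isomorphisms are Steinberg's.

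We first fix the definitions and describe twists as bundles with a product. Section~\ref{s:classify} contains the classification and Section~\ref{s:crossed} the crossed product theorem. Only elementary facts about ample groupoids are assumed. We neither use nor reprove the results of~\cite{Steinberg} on arbitrary extensions or on crossed products of arbitrary rings.

\section{Groupoids, cocycles and twists}
This section collects the definitions, which agree with those of~\cite{Steinberg}.

\subsection{Ample groupoids}
Throughout, $\G$ is an \emph{ample groupoid}: a topological groupoid whose domain and range maps $\dom,\ran$ are local homeomorphisms and whose unit space $\G\skel 0$ is Hausdorff with a basis of compact open sets. We do not assume that $\G$ is Hausdorff. A \emph{bisection} is an open set on which $\dom$ and $\ran$ are injective. Bisections are Hausdorff, being homeomorphic to subsets of $\G\skel 0$. The compact open bisections are a basis for the topology of $\G$, and form an inverse semigroup $S=\Gamma_c(\G)$ under setwise multiplication~\cite{Paterson}. If $W\subseteq U$ in $S$, then
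\begin{equation}\label{eq:restrict}
\ran(W)U=W=U\dom(W).
\end{equation}

\begin{Lemma}\label{l:partition}
Let $K\subseteq\G$ be compact, open and Hausdorff. Given an open cover of $K$, we can partition $K$ into finitely many elements of $S$, each contained in a member of the cover.
\end{Lemma}
\begin{proof}
Write $K=W_1\cup\dots\cup W_n$ with each $W_i\in S$ contained in a member of the cover. The $W_i$ are clopen in $K$, so the sets $W_i\setminus\bigcup_{k<i}W_k$ belong to $S$ and give the partition.
\end{proof}

\subsection{Lausch cohomology}
Fix a discrete abelian group $A$, written multiplicatively. Let $\til A$ be the semigroup, under pointwise product, of locally constant maps $f\colon\G\skel 0\to A\cup\{0\}$ whose support $\supp(f)=f\inv(A)$ is compact. We write $f^*$ for the function obtained by inverting $f$ on its support. An element $U\in S$ acts by
\begin{equation}\label{eq:action}
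(Uf)(\ran(g))=f(\dom(g))\quad (g\in U),\qquad Uf=0\ \text{off}\ \ran(U).
\end{equation}
A \emph{$2$-cocycle} is a map $c\colon S\times S\to\til A$ with $\supp(c(U,V))=\ran(UV)$ and
\begin{equation}\label{eq:lausch}
(Uc(V,W))\,c(U,VW)=c(U,V)\,c(UV,W)
\end{equation}
for all $U,V,W\in S$. It is \emph{normalized} if $c(W,W)=1_W$ whenever $W\subseteq\G\skel 0$. A \emph{$1$-cochain} is a map $F\colon S\to\til A$ with $\supp(F(U))=\ran(U)$, and its \emph{coboundary} is $\delta F(U,V)=F(U)(UF(V))F(UV)^*$. The Lausch cohomology group $H^2(S,\til A)$ is the group of $2$-cocycles, under pointwise product, modulo coboundaries~\cite{Lausch}.

\subsection{Twists}
An \emph{$A$-twist} over $\G$ is a sequence of ample groupoids
\[A\times\G\skel 0\xrightarrow{\,\,\iota\,\,}\Sigma\xrightarrow{\,\,\p\,\,}\G\]
and continuous open functors, restricting to homeomorphisms of unit spaces, with the following properties. The map $\p$ is onto, $\iota$ is injective with image $\p\inv(\G\skel 0)$ and satisfies $\p\iota(a,x)=x$, and
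\begin{equation}\label{eq:central}
\iota(a,\ran(\p(s)))s=s\iota(a,\dom(\p(s)))\qquad(a\in A,\ s\in\Sigma).
\end{equation}
The element \eqref{eq:central} is denoted $as$. An \emph{equivalence} of twists is an isomorphism of topological groupoids commuting with the maps $\iota$ and $\p$.

It is convenient to have a description of twists that mentions neither units nor inverses; compare~\cite[Proposition~2.1]{BCLN}. By an \emph{$A$-bundle} we mean a surjective local homeomorphism $\p\colon\Sigma\to\G$ together with a free action of $A$ by homeomorphisms whose orbits are the fibers. For $s,t$ in one fiber, define $s/t\in A$ by $s=(s/t)t$.

If $f,f'$ are continuous maps into $\Sigma$ with $\p f=\p f'$, then $f/f'$ is locally constant. Indeed, if $f$ and $af'$ agree at a point, then they agree nearby, as $\p$ is locally injective. Hence a continuous section $k$ over an open set $U$ yields a homeomorphism $A\times U\to\p\inv(U)$, $(a,g)\mapsto ak(g)$, which we call a \emph{chart}. A continuous equivariant map of $A$-bundles over $\G$ is a bijective local homeomorphism, and so is a homeomorphism.

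A \emph{product} on an $A$-bundle is a continuous associative multiplication, with $st$ defined exactly when $\p(s)\p(t)$ is, such that
\begin{equation}\label{eq:product}
\p(st)=\p(s)\p(t),\qquad (as)(bt)=(ab)(st)\qquad(a,b\in A).
\end{equation}

\begin{Prop}\label{p:bundle}
An $A$-twist is the same thing as an $A$-bundle with a product. The equivalences are the continuous, equivariant, multiplicative maps over $\G$.
\end{Prop}
\begin{proof}
Let $\Sigma$ be a twist. Since $\p$ is injective on units, it reflects composability and is injective on bisections. Being open, it is a local homeomorphism. If $\p(s)=\p(t)$, then $st\inv$ lies over a unit, and so $s=at$ for a unique $a\in A$. Thus $\Sigma$ is an $A$-bundle, and \eqref{eq:central} gives \eqref{eq:product}.

Conversely, let $\Sigma$ be an $A$-bundle with a product. Multiplication by a fixed element, on either side, is an equivariant map from one fiber to another and hence is bijective. Over a unit $x$ there is a unique idempotent, namely $\varepsilon(x)=(z/z^2)z$ for any $z\in\p\inv(x)$. By cancellation, the $\varepsilon(x)$ are identities, and by surjectivity every element has a left and a right inverse. So $\Sigma$ is a groupoid. The formulas
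\[\varepsilon(x)=\bigl(z/z^2\bigr)z,\qquad s\inv=\bigl(\varepsilon(\ran(\p(s)))/(sz')\bigr)z',\]
with $z=k(x)$ and $z'=k'(\p(s)\inv)$ for continuous local sections $k,k'$, show that $\varepsilon$ and inversion are continuous. As a section of a local homeomorphism over an open set, $\varepsilon$ is an open embedding. The domain map $\varepsilon\circ\dom\circ\,\p$ is therefore a local homeomorphism and $\Sigma$ is ample. Putting $\iota(a,x)=a\varepsilon(x)$ makes $\Sigma$ a twist, with \eqref{eq:central} following from \eqref{eq:product}.

These passages are mutually inverse. Finally, a multiplicative map over $\G$ preserves $\varepsilon$, and so it commutes with $\iota$ if and only if it is equivariant.
\end{proof}

The \emph{Baer sum} $\Sigma\oplus\Sigma'$ of two twists is the quotient of the fiber product $\Sigma\times_{\G}\Sigma'$ by the identifications $[as,s']=[s,as']$, with
\[a[s,s']=[s,as'],\qquad [s,s'][t,t']=[st,s't'].\]
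In charts, the quotient map is $(a,b,g)\mapsto(ab,g)$. Hence it is a local homeomorphism and $\Sigma\oplus\Sigma'$ is an $A$-bundle with a product, that is, a twist.

\section{The classification of twists}\label{s:classify}

\subsection{The semigroupoid of bisections}
Let
\[P=\{(U,g)\mid U\in S,\ g\in U\}=\coprod_{U\in S}U\]
with the disjoint union topology. We say that $(U,g)$ lies \emph{over} $g$. Whenever $gh$ is defined, put $(U,g)(V,h)=(UV,gh)$. This multiplication is continuous and associative.

The map $g\mapsto\ran(g)$ is a homeomorphism of $U$ onto $\ran(U)$, and $(g,h)\mapsto\ran(g)$ is a homeomorphism of the set of composable pairs in $U\times V$ onto $\ran(UV)$. For composable $p=(U,g)$ and $q=(V,h)$, write
\[F(p)=F(U)(\ran(g)),\qquad c(p,q)=c(U,V)(\ran(g)).\]
In this way, $1$-cochains become the locally constant maps $P\to A$. Both sides of \eqref{eq:lausch} vanish off $\ran(UVW)$, so $2$-cocycles become the locally constant $A$-valued maps on composable pairs of $P$ satisfying
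\begin{equation}\label{eq:cocycle}
c(q,w)c(p,qw)=c(p,q)c(pq,w).
\end{equation}
The coboundary becomes $\delta F(p,q)=F(p)F(q)F(pq)\inv$.

\subsection{From twists to cocycles}
A \emph{lift} for a twist $\Sigma$ is a continuous map $j\colon P\to\Sigma$ with $\p(j(U,g))=g$. In other words, it is a choice of a continuous section $j_U=j(U,-)$ over each $U\in S$. The \emph{cocycle of $j$} is defined by
\begin{equation}\label{eq:lift}
j(p)j(q)=c(p,q)j(pq).
\end{equation}
It is locally constant, and associativity in $\Sigma$ gives \eqref{eq:cocycle}.

\begin{Prop}\label{p:lifts}
Every twist has a lift, and the cocycles of its lifts make up exactly one cohomology class.
\end{Prop}
\begin{proof}
By Lemma~\ref{l:partition}, each $U\in S$ is a finite disjoint union of open sets over which $\p$ has continuous sections. These combine to give $j_U$. If $j$ is a lift with cocycle $c$, then the lifts are precisely the maps $p\mapsto F(p)j(p)$ with $F\colon P\to A$ locally constant. By \eqref{eq:product}, this lift has cocycle $c\cdot\delta F$.
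\end{proof}

We denote this class by $[\Sigma]\in H^2(S,\til A)$. Lifts correspond, via $U\mapsto j_U(U)$, to set-theoretic sections of $\Gamma_c(\Sigma)\to\Gamma_c(\G)$, and \eqref{eq:lift} is the equation that defines the cocycle of such a section. So $[\Sigma]$ is the class used in~\cite{Steinberg}.

\subsection{From cocycles to twists}
Let $c$ be any $2$-cocycle. Give $E=A\times P$ the free action $a(b,p)=(ab,p)$ and the multiplication
\[(a,p)(b,q)=(ab\,c(p,q),pq),\]
defined when $pq$ is. This is associative by \eqref{eq:cocycle}, and $(as)(bt)=(ab)(st)$ for $a,b\in A$ and composable $s,t\in E$. We say that $(a,p)$ lies over the same arrow as $p$. The next lemma is the heart of the proof.

\begin{Lemma}\label{l:key}
Let $s,t\in E$ lie over the same arrow. There is a scalar $\tau(s,t)\in A$ such that the following are equivalent for $a\in A$.
\begin{enumerate}
\item $a=\tau(s,t)$.
\item $us=a(ut)$ for some $u\in E$.
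\item $sv=a(tv)$ for some $v\in E$.
\end{enumerate}
Moreover, whenever the expressions are defined,
\begin{gather}
\tau(at,t)=a,\qquad \tau(s,t)\tau(t,y)=\tau(s,y),\label{eq:chain}\\
\tau(sy,ty)=\tau(s,t),\qquad \tau(ys,yt)=\tau(s,t).\label{eq:congruence}
\end{gather}
\end{Lemma}
\begin{proof}
Let $(U,g)$ and $(V,g)$ be the $P$-coordinates of $s$ and $t$. Choose $W\in S$ with $g\in W\subseteq U\cap V$ and put
\begin{equation}\label{eq:uv}
u=(1,(\ran(W),\ran(g))),\qquad v=(1,(\dom(W),\dom(g))).
\end{equation}
By \eqref{eq:restrict}, each of $us$, $ut$, $sv$, $tv$ has $P$-coordinate $(W,g)$. So some scalar satisfies (2) and some scalar satisfies (3). Now suppose that $us=a(ut)$ and $sv=b(tv)$, with $u,v\in E$ arbitrary. Then
\[a(utv)=usv=b(utv),\]
and so $a=b$. Thus every scalar satisfying (2) equals every scalar satisfying (3), which proves the first assertion.

The first identity in \eqref{eq:chain} is clear. For the second, choose $W$ inside the bisections of all three of $s,t,y$, so that one $u$ serves for all three pairs. For \eqref{eq:congruence}, multiply the equation in (2) on the right by $y$, and the equation in (3) on the left by $y$.
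\end{proof}

\begin{Prop}\label{p:construct}
There is a twist $\Sigma_c$ having a lift with cocycle $c$. Any twist having a lift with cocycle $c$ is equivalent to $\Sigma_c$.
\end{Prop}
\begin{proof}
Write $s\sim t$ if $s,t\in E$ lie over the same arrow and $\tau(s,t)=1$. Let $\Sigma_c=E/{\sim}$, with its projection $\p$ onto $\G$. By \eqref{eq:chain}, $\sim$ is an equivalence relation and $A$ acts freely and transitively on each fiber of $\p$, with $[s]=\tau(s,t)[t]$. By \eqref{eq:congruence}, the multiplication descends to $\Sigma_c$.

Put $j(p)=[1,p]$. If $W\subseteq U\cap V$ with $U,V,W\in S$, then computing $\tau$ with the element $v$ of \eqref{eq:uv} gives
\[j_U(g)=\frac{c(U,\dom(W))(\ran(g))}{c(V,\dom(W))(\ran(g))}\,j_V(g)\qquad(g\in W).\]
The scalar is locally constant in $g$. Hence the bijections $A\times U\to\p\inv(U)$, $(a,g)\mapsto aj_U(g)$, differ by homeomorphisms on overlaps, and are the charts of an $A$-bundle structure on $\Sigma_c$. In these charts the multiplication is
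\[(aj(p))(bj(q))=ab\,c(p,q)j(pq),\]
which is continuous. So $\Sigma_c$ is a twist by Proposition~\ref{p:bundle}, and $j$ is a lift with cocycle $c$.

Let $\Sigma$ have a lift $j'$ with cocycle $c$. The map $\theta\colon E\to\Sigma$ given by $\theta(a,p)=aj'(p)$ is equivariant and multiplicative. If $s\sim t$, then $us=ut$ for some $u$, and cancelling $\theta(u)$ in the groupoid $\Sigma$ yields $\theta(s)=\theta(t)$. The induced map $\Sigma_c\to\Sigma$ sends $aj_U(g)$ to $aj'_U(g)$, so it is continuous. It is an equivalence by Proposition~\ref{p:bundle}.
\end{proof}

The classification now follows.

\begin{Thm}[Steinberg]\label{t:classify}
Let $\G$ be an ample groupoid and $A$ a discrete abelian group. The equivalence classes of $A$-twists over $\G$ form an abelian group under Baer sum, and $\Sigma\mapsto[\Sigma]$ induces an isomorphism of this group with $H^2(\Gamma_c(\G),\til A)$.
\end{Thm}
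\begin{proof}
An equivalence carries a lift to a lift with the same cocycle, so the map is well defined. It is onto by Proposition~\ref{p:construct}. If $[\Sigma]=[\Sigma']$, then by Proposition~\ref{p:lifts} the two twists have lifts with the same cocycle $c$, and both are equivalent to $\Sigma_c$. Thus the map is bijective. If $j,j'$ are lifts for $\Sigma,\Sigma'$ with cocycles $c,c'$, then $p\mapsto[j(p),j'(p)]$ is a lift for $\Sigma\oplus\Sigma'$, and
\[[j(p)j(q),j'(p)j'(q)]=c(p,q)c'(p,q)[j(pq),j'(pq)].\]
Hence $[\Sigma\oplus\Sigma']=[\Sigma][\Sigma']$, as required.
\end{proof}

\begin{Rmk}
Let $T$ be an inverse subsemigroup of $\Gamma_c(\G)$ that covers $\G$ and such that the intersection of any two members of $T$ is a union of members of $T$. These are the only properties of $S$ used in choosing the bisections $W$ and the charts above. So Theorem~\ref{t:classify} holds, with the same proof, for $T$ in place of $S$ and with $\til A$ replaced by the functions whose support belongs to $T$. In particular, $T$ need not be Boolean.
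\end{Rmk}

\section{Crossed products}\label{s:crossed}
In this section $R$ is a commutative ring with identity, which we may assume to be non-zero, $A=R^\times$, and $\Sigma$ is an $A$-twist over $\G$.

\subsection{The crossed product}
Let $D=C_c(\G\skel 0,R)$ be the ring of compactly supported locally constant functions $\G\skel 0\to R$. It contains $\til A$, and formula \eqref{eq:action} defines an action $\alpha$ of $S$ on $D$ by ring endomorphisms.

Call a lift $j$ \emph{unital} if $j_W(x)$ is a unit of $\Sigma$ for all $x\in W\subseteq\G\skel 0$. Unital lifts exist, since each $j_W$ can be chosen independently, and they correspond to the idempotent-preserving sections of $\Gamma_c(\Sigma)\to\Gamma_c(\G)$. As $j_W(x)^2=c(W,W)(x)j_W(x)$, a lift is unital if and only if its cocycle is normalized. By Proposition~\ref{p:lifts}, every normalized cocycle $c$ in the class $[\Sigma]$ therefore comes from a unital lift $j$. Fix such $c$ and $j$.

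The $R$-module $\bigoplus_{U\in S}D\delta_U$ is an $R$-algebra with multiplication
\[a\delta_U\cdot b\delta_V=a(Ub)c(U,V)\delta_{UV};\]
associativity is immediate from \eqref{eq:lausch}. Let $I$ be the additive subgroup generated by the elements
\begin{equation}\label{eq:relations}
a\delta_U-a\,c(V,\dom(U))^*\delta_V\qquad(a\in D,\ U\subseteq V\ \text{in}\ S).
\end{equation}
Steinberg's \emph{crossed product} is $D\rtimes_{\alpha,c}S=(\bigoplus_{U\in S}D\delta_U)/I$. We need not check beforehand that $I$ is an ideal, because it will turn out to be the kernel of a homomorphism.

\subsection{Twisted Steinberg algebras}
A function $f\colon\Sigma\to R$ is \emph{anti-equivariant} if $f(\mu s)=\mu\inv f(s)$ for all $\mu\in R^\times$. For such $f$, let $\supp_{\G}(f)=\{\p(s)\mid f(s)\neq0\}$. For $K\subseteq\G$, let $f_K$ be the function that agrees with $f$ on $\p\inv(K)$ and is zero elsewhere.

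For $U\in S$, let $L_U$ be the $R$-module of anti-equivariant functions that are locally constant on $\p\inv(U)$ and vanish outside it. If $f\in L_U$, then $\supp_{\G}(f)$ is clopen in $U$ and so belongs to $S$. If $U\subseteq V$ in $S$, then $U$ is clopen in $V$ and so $L_U\subseteq L_V$. The \emph{twisted Steinberg algebra} is the module of functions
\[A_R(\G;\Sigma)=\sum_{U\in S}L_U\]
with the convolution
\[(f\ast f')(s)=\sum_{\ran(g)=\ran(\p(s))}f(t_g)f'(t_g\inv s).\]
Here $t_g$ is any element over $g$. The terms do not depend on this choice, and only finitely many are non-zero.

When $\G$ is Hausdorff, this is the algebra of~\cite{reconstruction,Steinberg}, which consists of all locally constant anti-equivariant $f$ with $\supp_{\G}(f)$ compact. Indeed, each $U\in S$ is then clopen in $\G$. So any $f\in\sum L_U$ is locally constant, and $\supp_{\G}(f)$ is a closed subset of a compact set. Conversely, if $f$ is locally constant and $\supp_{\G}(f)$ is compact, then Lemma~\ref{l:partition} partitions this open set into $K_1,\dots,K_n\in S$, and $f=\sum f_{K_i}$ with $f_{K_i}\in L_{K_i}$.

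The following lemma says that the inclusions $L_U\subseteq L_V$ account for all additive relations in $A_R(\G;\Sigma)$.

\begin{Lemma}\label{l:glue}
Let $M$ be an abelian group and let $\lambda_U\colon L_U\to M$, for $U\in S$, be additive maps such that $\lambda_V$ extends $\lambda_U$ whenever $U\subseteq V$. Then the $\lambda_U$ have a common additive extension $\lambda\colon A_R(\G;\Sigma)\to M$.
\end{Lemma}
\begin{proof}
We must show that $f_1+\dots+f_n=0$, with $f_i\in L_{U_i}$, implies $\sum\lambda_{U_i}(f_i)=0$. We use induction on $n$, the case $n=1$ being trivial. Since the $f_i$ sum to zero, $\supp_{\G}(f_n)$ is covered by $U_1,\dots,U_{n-1}$. By Lemma~\ref{l:partition}, it is a disjoint union of possibly empty sets $K_1,\dots,K_{n-1}\in S$ with $K_i\subseteq U_i\cap U_n$. Put $h_i=(f_n)_{K_i}\in L_{K_i}$. Then $f_n=\sum h_i$ and $\lambda_{U_n}(h_i)=\lambda_{K_i}(h_i)=\lambda_{U_i}(h_i)$. Therefore,
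\[\sum_{i=1}^n\lambda_{U_i}(f_i)=\sum_{i=1}^{n-1}\lambda_{U_i}(f_i+h_i).\]
The right-hand side is zero by induction, as $\sum_{i<n}(f_i+h_i)=0$.
\end{proof}

We can now prove the crossed product theorem. For Hausdorff $\G$ it is~\cite[Theorem~4.14]{Steinberg}.

\begin{Thm}\label{t:crossed}
Let $R$ be a commutative ring with identity, $\G$ an ample groupoid and $\Sigma$ an $R^\times$-twist over $\G$. For every normalized $2$-cocycle $c$ in the class $[\Sigma]$, there is an isomorphism of $R$-algebras
\[C_c(\G\skel 0,R)\rtimes_{\alpha,c}\Gamma_c(\G)\cong A_R(\G;\Sigma).\]
\end{Thm}
\begin{proof}
Let $j$ be a unital lift with cocycle $c$. For $a\in D$ and $U\in S$, define $f_{a,U}\in L_U$ by
\[f_{a,U}(\mu j_U(g))=\mu\inv a(\ran(g))\qquad(\mu\in R^\times,\ g\in U).\]
Since $j_U$ gives a chart and $\ran(U)$ is clopen in $\G\skel 0$, every element of $L_U$ has this form. Also, $f_{a,U}=f_{b,U}$ if and only if $a1_{\ran(U)}=b1_{\ran(U)}$. In particular, $\psi(a\delta_U)=f_{a,U}$ defines an $R$-linear map $\psi$ from $\bigoplus_{U\in S}D\delta_U$ onto $A_R(\G;\Sigma)$.

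We check that $\psi$ is multiplicative. Both $f_{a,U}\ast f_{b,V}$ and $f_{a(Ub)c(U,V),UV}$ are anti-equivariant and vanish off $\p\inv(UV)$. So it suffices to compare them at
\[j_U(g)j_V(h)=c(U,V)(\ran(g))\,j_{UV}(gh)\]
for composable $g\in U$ and $h\in V$. Only the term indexed by $g$ contributes to the convolution, and it equals $a(\ran(g))b(\ran(h))$. The second function takes the value $a(\ran(g))(Ub)(\ran(g))$, which is the same by \eqref{eq:action}.

It remains to show that $\ker\psi=I$. Let $U\subseteq V$ in $S$ and $g\in U$. As $j$ is unital, \eqref{eq:restrict} and \eqref{eq:lift} give
\begin{equation}\label{eq:transition}
j_V(g)=j_V(g)j_{\dom(U)}(\dom(g))=c(V,\dom(U))(\ran(g))\,j_U(g).
\end{equation}
Since $c(V,\dom(U))$ vanishes off $\ran(U)$, it follows that
\begin{equation}\label{eq:same}
f_{a,U}=f_{a\,c(V,\dom(U))^*,V}.
\end{equation}
Hence $I\subseteq\ker\psi$. Taking $V=U$ in \eqref{eq:transition} shows that $c(U,\dom(U))=1_{\ran(U)}$, and so $a\delta_U+I=a1_{\ran(U)}\delta_U+I$. Thus $\lambda_U(f_{a,U})=a\delta_U+I$ is a well-defined additive map on $L_U$. By \eqref{eq:same} and \eqref{eq:relations}, $\lambda_V$ extends $\lambda_U$ whenever $U\subseteq V$. The extension $\lambda$ provided by Lemma~\ref{l:glue} satisfies $\lambda(\psi(z))=z+I$ for all $z$, and so $\ker\psi\subseteq I$. Therefore $I$ is an ideal and $\psi$ induces the desired isomorphism.
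\end{proof}

\end{document}
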